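\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}

\title[Finite generation of Lie algebras of symplectic derivations]
{Finite generation of the Lie algebra of symplectic derivations of a free associative algebra}
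\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lie algebra $\fa_g^+$ of symplectic derivations of positive degree of the free associative algebra on $2g$ generators. For every $g\geq 2$ we determine its abelianization in all weights and conclude that it is generated in degrees $1$ and $2$. For $g=1$ we show that it is not finitely generated. This settles a problem of Morita.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich \cite{K93,K94} introduced the Lie algebra $\fa_g$ of derivations of the free associative algebra on $2g$ generators which annihilate the symplectic class. He related its homology, in the limit $g\to\infty$, to the cohomology of the moduli spaces of curves. Morita \cite{Mor} computed the weight $2$ part of the abelianization of the ideal $\fa_g^+$ of derivations of positive degree, and asked whether $\fa_g^+$ is finitely generated.

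Morita, Sakasai and Suzuki \cite{MSS} proved that the abelianization vanishes in weight $k\geq 3$ as long as $g$ exceeds a bound which is linear in $k$. Conant, Kassabov and Vogtmann \cite{CKV} recovered the stable result by means of hairy graph homology. These arguments need a supply of unused generators which grows with the weight. For a fixed $g$ they therefore cover only finitely many weights, and finite generation is left open in \cite{MSS}. To our knowledge it has remained open for every $g$.

In this paper we remove the stable range. We show that $H_1(\fa_g^+)$ is concentrated in weights $1$ and $2$ for all $g\geq 2$, whereas $H_1(\fa_1^+)$ is non-zero in every even weight $\geq 4$. The proof starts from a known identity, the involutivity of Schedler's necklace Lie bialgebra \cite{Sch}. This identity expresses a certain operator, which only involves three or four consecutive letters of a cyclic word at a time, as a sum of commutators. With this operator we reduce every cyclic word to a short list of words, and no unused generators are needed for the reduction.

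\section{Symplectic derivations and cyclic words}

In this section we fix the notation. Everything is defined over $\Q$.

Let $H$ be the first rational homology group of a closed oriented surface of genus $g\geq1$, with the intersection pairing $u\cdot v$ and a symplectic basis $x_1,y_1,\dots,x_g,y_g$, so that $x_i\cdot y_i=1$. We omit the tensor sign in the tensor algebra $T(H)$ and put $\om_0=\sum_i(x_iy_i-y_ix_i)$.

\begin{definition}
Let $\fa_g(k)$ be the space of derivations $D$ of $T(H)$ with $D(H)\subset H^{\ot(k+1)}$ and $D(\om_0)=0$. We set
$$
\fa_g=\bigoplus_{k\geq0}\fa_g(k),\qquad \fa_g^+=\bigoplus_{k\geq1}\fa_g(k).
$$
\end{definition}

It is convenient to allow any finite dimensional vector space $V$ with an alternating, possibly degenerate, pairing. Let $T(V)=\bigoplus_{m\geq0}T_m(V)$ be its tensor algebra with unit. Let $C_n(V)$ be the quotient of $T_n(V)$ by cyclic permutations. We write $|w|\in C_n(V)$ for the class of a word $w$ and $\ell(w)=n$ for its length. The indices of a cyclic word are read cyclically. A cyclic word $u=|u_1\cdots u_p|$ defines a derivation $D_u$ of $T(V)$ by
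$$
D_u(c)=\sum_{i=1}^p(u_i\cdot c)\,u_{i+1}\cdots u_{i-1}\qquad(c\in V),
$$
and $D_u=0$ if $p=0$. The \emph{necklace bracket} of $u$ and $v=|v_1\cdots v_q|$ is
$$
\{u,v\}=|D_u(v_1\cdots v_q)|=\sum_{i,j}(u_i\cdot v_j)\,|u_{i+1}\cdots u_{i-1}\,v_{j+1}\cdots v_{j-1}|.
$$
It is a Lie bracket, and $u\mapsto D_u$ gives isomorphisms $C_{k+2}(H)\cong\fa_g(k)$ which preserve the brackets (see \cite{K93} and \cite[Proposition 2]{Mor}). In particular $C_2(H)\cong\fsp(H)$ and $C_3(H)\cong S^3H\oplus\Lambda^3H$. If we put
$$
\fb_n(V)=\sum_{p+q=n+2,\ p,q\geq3}\{C_p(V),C_q(V)\},
$$
then the weight $n-2$ part of the abelianization of $\fa_g^+$ is
$$
H_1(\fa_g^+)_{n-2}=C_n(H)/\fb_n(H)\qquad(n\geq3).
$$

\begin{example}\label{ex:plane}
Let $F$ be a plane with basis $x,y$, where $x\cdot y=1$, and put $\om=xy-yx$. Then $D_u(\om)=0$ for every cyclic word $u$ in $x,y$. In the lowest degrees we have
$$
D_x=\partial_y,\quad D_y=-\partial_x,\quad D_{|xx|}=2e,\quad D_{|yy|}=-2f,\quad D_{|xy|}=-h.
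$$
Here $\partial_c$ is the sum over all ways of deleting one letter $c$. The elements $e,f,h$ form the basis of $\fsl(F)$ given by $e(y)=x$, $f(x)=y$, $e(x)=f(y)=0$, $h(x)=x$, $h(y)=-y$.

Let $I(F)\subset T(F)$ be the span of all $D_u(U)$ with $U\in T(F)$ and $u\in C_p(F)$, $p\geq3$. It is stable under $\mathrm{SL}(F)$. It contains $D_{|x^{m+1}|}(y)$ for $m\geq2$, as well as $D_{|xxy|}(y)$, $D_{|xxy|}(xy)$ and $D_{|xxx|}(yy)$. Hence it contains
\begin{equation}\label{eq:I}
x^m\ (m\geq2),\qquad xy+yx,\qquad xyx,\qquad xxy+yxx.
\end{equation}
It follows that, modulo $I(F)$, the $\mathrm{SL}(F)$--modules $T_2(F)$ and $T_3(F)$ are generated by $yx$ and by $yxx$, respectively.
\end{example}

The following identity says that the bracket annihilates the image of Schedler's cobracket \cite{Sch}. It is well known (see for example \cite{Per}, and Chas \cite{Chas} for its counterpart for curves on surfaces). We include the short proof.

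\begin{proposition}[Involutivity]\label{prop:inv}
For every cyclic word $w$ we have
$$
\sum_{i\neq j}(w_i\cdot w_j)\,\bigl\{|w_{i+1}\cdots w_{j-1}|,\ |w_{j+1}\cdots w_{i-1}|\bigr\}=0.
$$
\end{proposition}

\begin{proof}
After expanding the brackets, the sum runs over the quadruples $(i,p,j,q)$ of distinct positions in this cyclic order. If $w=|w_iAw_pBw_jCw_qD|$, the corresponding term is $(w_i\cdot w_j)(w_p\cdot w_q)|BADC|$. The term for $(p,j,q,i)$ is $(w_p\cdot w_q)(w_j\cdot w_i)|CBAD|$, which is its negative. So the sum is equal to its own negative.
\end{proof}

\section{Main result}

The following is the best result known so far. Its weight $2$ part is the main theorem of \cite{Mor}.

\begin{theorem}[Morita \cite{Mor}; Morita--Sakasai--Suzuki \cite{MSS}]
For each $k\geq2$ and all $g$ larger than a linear function of $k$, we have $H_1(\fa_g^+)_k\cong\Lambda^2H/\Q\om_0$ if $k=2$, and $H_1(\fa_g^+)_k=0$ if $k\geq3$.
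\end{theorem}

A positively graded Lie algebra is generated by any graded lift of its abelianization. Thus the next problem asks what happens when the genus is fixed and the weight grows.

\begin{problem}[{\cite[Problem 5]{Mor}}]\label{prob}
For a given $g$, is $\fa_g^+$ a finitely generated Lie algebra?
\end{problem}

Our main theorem is the following.

\begin{theorem}\label{th:main}
Let $g\geq2$. Then $H_1(\fa_g^+)_k=0$ for all $k\geq3$, and there is an isomorphism of $\Sp(H)$--modules
$$
H_1(\fa_g^+)\cong\bigl(S^3H\oplus\Lambda^3H\bigr)\oplus\Lambda^2H/\Q\om_0,
$$
where the two parts have weights $1$ and $2$. In particular, $\fa_g^+$ is finitely generated, by $\fa_g(1)$ together with one copy of $\Lambda^2H/\Q\om_0$ in $\fa_g(2)$.
\end{theorem}

The hypothesis on $g$ is sharp: we prove in Theorem \ref{th:one} that $\fa_1^+$ is not finitely generated. Hence the answer to Problem \ref{prob} is affirmative if and only if $g\geq2$.

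\section{Proof of the main result}

We first extract a local operator from Proposition \ref{prop:inv} and use it to reduce arbitrary cyclic words to three special families. This part is valid for every genus. We then show that the three families consist of commutators when $g\geq2$.

A \emph{window} in a word is a block of three or four consecutive letters. Let $c\,M\,c'$ be a window in a cyclic word $w$, where $c,c'$ are letters, and let $w'$ be the cyclic word which remains when the window is deleted. The \emph{contribution} of this window is $(c\cdot c')\{|M|,w'\}$. We let
$$
K\colon C_{n+4}(V)\longrightarrow C_n(V)
$$
be the linear map which sends $w$ to the sum of the contributions of all its windows. Note that a window of length three contributes a combination of words obtained from $w'$ by deleting one more letter. A window of length four contributes the image of $w'$ under an element of $C_2(V)$. For a linear word $U$ we define $K(U)$ in the same way: a decomposition $U=U'\,cMc'\,U''$ with $\ell(M)\in\{1,2\}$ contributes $(c\cdot c')D_{|M|}(U'U'')$.

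\begin{lemma}\label{lem:K}
\textup{(a)} $K(C_{n+4}(V))\subset\fb_n(V)$ for all $n\geq3$.

\textup{(b)} $K(T(F))\subset I(F)$.
\end{lemma}

\begin{proof}
In Proposition \ref{prop:inv} the terms for $(i,j)$ and $(j,i)$ are equal, and the terms in which one of the two cyclic words is empty vanish.

(a) The lengths of the two cyclic words add up to $n+2\geq5$, so at most one of them has length $1$ or $2$. The terms in which this happens add up to $2K(w)$. All other terms lie in $\fb_n(V)$.

(b) Let $V=F\oplus\Q r$, with $r$ orthogonal to everything, and apply Proposition \ref{prop:inv} to $|rU|$. Since $U\mapsto|rU|$ is injective on $T(F)$, we obtain
$$
\sum_{U=U'cMc'U''}(c\cdot c')\,D_{|M|}(U'U'')=0,
$$
where now $M$ has any length. The terms with $\ell(M)\leq2$ add up to $K(U)$, and the others lie in $I(F)$.
\end{proof}

\begin{definition}
Let $n\geq3$. A subspace $\fc\subset C_n(V)$ is \emph{admissible} if it contains $\fb_n(V)$ and $\{C_2(V),\fc\}\subset\fc$.
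\end{definition}

By the Jacobi identity, $\fb_n(V)$ is itself admissible. In the next two statements, $V$ has a basis $\cB$ which contains $x,y$ and whose other members are orthogonal to $x$ and $y$. Words are words in $\cB$, and $\equiv$ denotes congruence modulo an admissible subspace $\fc\subset C_n(V)$. Thus $K(w)\equiv0$ for every $w$ of length $n+4$.

\begin{lemma}\label{lem:two}
Let $S$ be a non-empty word, let $m=n-\ell(S)\geq0$, and let $\nu$ be the number of $x$'s minus the number of $y$'s in $S$. Assume that $\fc$ contains all words $|y^lx^kS'|$ of length $n$ in which $S'$ is obtained from $S$ by deleting at least one letter. Put $v_l=|y^lx^{m-l}S|$ and $v=v_0+\dots+v_m$. Then
$$
2(h+f-e)\,v\equiv\nu v.
$$
If $\nu\neq0$, then $v_l\equiv0$ for all $l$.
\end{lemma}

\begin{proof}
Put $v_l=0$ for $l<0$ and for $l>m$. We compute $K(|y^{l+2}x^{k+2}S|)$ for $k+l=m$ and $-1\leq l\leq m+1$. By the assumption and by admissibility, every term in which a letter of $S$ gets deleted lies in $\fc$. The windows which remain, and their contributions modulo $\fc$, are
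$$
\begin{array}{c|c|c|c|c}
yyx&yxx&yyyx&yyxx&yxxx\\ \hline
(k+1)v_l&-(l+1)v_l&2fv_{l-1}&hv_l&-2ev_{l+1}
\end{array}
$$
(when one of these windows is absent, the entry below it is zero). Since $hv_l=(k-l+\nu)v_l$, we obtain
$$
(2h-\nu)v_l+2fv_{l-1}-2ev_{l+1}\equiv0.
$$
Summing over $l$ gives the first assertion. The element $h+f-e$ has square zero on $V$, so it acts nilpotently on $C_n(V)/\fc$. If $\nu\neq0$, it follows that $v\equiv0$. The $v_l$ are eigenvectors of $h$ with distinct eigenvalues, so each of them lies in $\fc$.
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:red}
Let $\cB_0\subset\cB$. Suppose that the admissible subspace $\fc$ contains all cyclic words of length $n$ of the following types, where $k,l\geq0$:
\begin{enumerate}
\item[(i)] $|y^lx^k|$;
\item[(ii)] $|y^lx^kq|$ with $q\in\cB_0\setminus\{x,y\}$;
\item[(iii)] $|y^lx^kyx|$ \textup{(}this type is required only if $x\in\cB_0$\textup{)}.
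\end{enumerate}
Then $\fc$ contains every cyclic word of length $n$ whose letters belong to $\cB_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that $|y^lx^ky^jq|\equiv0$ for all $q\in\cB_0$, by induction on $j$. Put $S=y^jq$. Deleting letters from $S$ gives either a power of $y$, which leads to a word of type (i), or $y^{j'}q$ with $j'<j$. So Lemma \ref{lem:two} applies, and we are done if $\nu\neq0$. If $\nu=0$, then either $j=0$ and $q\neq x,y$, or $j=1$ and $q=x$. These are the types (ii) and (iii).

\smallskip
\textbf{Step 2.} We show that $\fc$ contains all cyclic words of length $n$ of the form
\begin{equation}\label{eq:shape}
w=|\,y^j\,q\,y^l\,x^k\,P\,|\qquad(j,k,l\geq0),
\end{equation}
where $P$ is a word in $\cB_0$, and $q$ is either a letter of $\cB_0$ or empty. The case $j=k=l=0$ is the proposition. We argue by induction on $\ell(q)+\ell(P)$ and, for given $q$ and $P$, by descending induction on $j$.

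If $P$ is empty, then $w$ is covered by (i) or by Step 1. If $q$ is empty and $P=P'p$ with $p$ a letter, we rewrite $w$ as $|p\,y^{j+l}x^kP'|$. This is of the form \eqref{eq:shape}, with the same value of $\ell(q)+\ell(P)$ and with $p$ in the role of $q$. So we may assume that neither $q$ nor $P$ is empty. Consider the word
$$
W=|\,y^{j+1}\,q\,y^{l+1}\,x^{k+2}\,P\,|
$$
of length $n+4$. Whatever letters we delete from $W$, the result is again of the form \eqref{eq:shape}. By the first induction and admissibility, every term of $K(W)$ in which $q$ or a letter of $P$ gets deleted lies in $\fc$.

A window which meets neither $q$ nor $P$ lies in the block $y^{j+1}$, where it contributes zero, or in the block $y^{l+1}x^{k+2}$. In the latter case, the terms which leave the block $y^{j+1}$ intact lie in $\fc$ by the second induction. In the terms still left, the window has length three and its middle letter deletes a letter of $y^{j+1}$. That middle letter must be $x$, so the window is $yxx$, which occurs exactly once in $y^{l+1}x^{k+2}$. Therefore
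$$
0\equiv K(W)\equiv-(j+1)\,w,
$$
which completes the induction.
\end{proof}

We also need a version for linear words.

\begin{corollary}\label{cor:lin}
Let $m\geq2$, and let $J\subset T_m(F)$ be an $\fsl(F)$--submodule which contains $I(F)\cap T_m(F)$ and all the words $y^lx^k$ with $k+l=m$. Then $J=T_m(F)$.
\end{corollary}

\begin{proof}
Let $V=F\oplus\Q r$ with $r$ orthogonal to everything, and let $n=m+1$. Let $\fc$ be spanned by $|rJ|$ and by the cyclic words in which the number of $r$'s is not $1$. The number of $r$'s is additive under the bracket, and
$$
\{u,|rU|\}=|rD_u(U)|\qquad(u\in C_p(F),\ U\in T(F)).
$$
This formula shows that $\fc$ contains $\fb_n(V)$ and is stable under $C_2(F)$. It also shows that $\{|rc|,u\}\in|rJ|$ for $c\in F$ and $u\in C_n(F)$. As $|rr|$ acts by zero, $\fc$ is admissible. It contains the words of types (i), (ii) and (iii), so $\fc=C_n(V)$.
\end{proof}

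Next, define the \emph{contraction of neighbours} by
$$
s(w_1\cdots w_m)=\sum_{i=1}^{m-1}(w_i\cdot w_{i+1})\,w_1\cdots w_{i-1}w_{i+2}\cdots w_m.
$$
On cyclic words we define $s$ in the same way, summing over all pairs of cyclically adjacent letters. This is the component of Schedler's cobracket in which one factor is empty, and part (a) below is a component of his cocycle condition \cite{Sch}. The other two parts are special to the plane $F$.

\begin{lemma}\label{lem:s}
\textup{(a)} If $\ell(u)\geq3$ and $\ell(v)\geq2$, then $s\{u,v\}=\{su,v\}+\{u,sv\}$.

\textup{(b)} The map $s$ vanishes on $C_3(F)$ and $C_4(F)$. Consequently
$$
s(\fb_n(F))\subset\fb_{n-2}(F),\qquad s(I(F))\subset I(F).
$$

\textup{(c)} The operator $N(U)=U+\om\,s(U)$ on $T(F)$ commutes with $\fsl(F)$, preserves $I(F)$, and is bijective on each $T_m(F)$.
\end{lemma}

\begin{proof}
(a) Apply $s$ to $\sum(u_i\cdot v_j)|u_{i+1}\cdots u_{i-1}v_{j+1}\cdots v_{j-1}|$. The contractions between two letters of $u$ give $\{su,v\}$, and those between two letters of $v$ give $\{u,sv\}$. The contraction of $u_{i-1}$ with $v_{j+1}$ in the term $(i,j)$ cancels the contraction of $v_j$ with $u_i$ in the term $(i-1,j+1)$. No other contractions occur.

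(b) Up to interchanging $x$ and $y$, the cyclic words to be checked are $|x^3|$, $|xxy|$, $|x^4|$, $|xxxy|$, $|xxyy|$ and $|xyxy|$, and $s$ kills each of them. So if $\ell(u)\geq3$, then $su$ is zero or has length at least $3$. The first inclusion now follows from (a). For the second, apply (a) to $v=|rU|$, with $r$ as above, to get $sD_u(U)=D_{su}(U)+D_u(sU)$.

(c) The first two assertions follow from (b) and from $D_u(\om)=0$. We have $s(\om)=2$. If $U=cU'$ with $c\in F$, then the contraction at the junction of $\om$ and $U$ gives
\begin{equation}\label{eq:junction}
(y\cdot c)\,xU'-(x\cdot c)\,yU'=-U.
\end{equation}
Hence $s(\om U)=2U-U+\om\,s(U)=N(U)$ for $\ell(U)\geq1$. For $m\geq2$, the non-zero eigenvalues of $U\mapsto\om\,s(U)$ on $T_m(F)$ are those of $U\mapsto s(\om U)$ on $T_{m-2}(F)$. The latter operator is $2$ if $m=2$, and is $N$ if $m>2$. Also $N$ is the identity for $m\leq1$. By induction, all eigenvalues of $N$ are positive integers.
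\end{proof}

From now on $V=H$, and $\equiv$ denotes congruence modulo $\fb_n(H)$, where $n$ is the length of the words involved. We write $x=x_1$, $y=y_1$ and, if $g\geq2$, also $a=x_2$, $b=y_2$. Let $F'$ be the plane spanned by $a$ and $b$. Since $\fb_n(H)$ is $\Sp(H)$--stable, each congruence implies its translates under $\Sp(H)$. In particular we may interchange the two planes, or apply the rotation $x\mapsto y$, $y\mapsto-x$.

\begin{lemma}\label{lem:easy}
\textup{(a)} If $A$ is a word which does not contain $y$, with $\ell(A)\geq2$, then $|Ax^m|\equiv0$ for all $m\geq2$.

\textup{(b)} If $k+l\geq4$, then $|y^lx^k|\equiv0$.

\textup{(c)} If $A$ is a word in $a,b$ with $\ell(A)\geq2$, and $U\in I(F)$ is homogeneous, then $|AU|\equiv0$.
\end{lemma}

\begin{proof}
(a) We have $\{|x^{m+1}|,|Ay|\}=(m+1)|Ax^m|$.

(b) By symmetry, assume $k\geq l$. If $l\geq2$, use $\{|x^{k+1}|,|y^{l+1}|\}=(k+1)(l+1)|y^lx^k|$. If $l\leq1$, use $\{|x^3|,|y^{l+1}x^{k-2}|\}=3(l+1)|y^lx^k|$.

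(c) For a cyclic word $u$ in $x,y$ we have $|A\,D_u(U')|=\{u,|AU'|\}$, and we may assume $\ell(U')\geq1$.
\end{proof}

Assume $g\geq2$ for the rest of this section. For words $A,B$ in $a,b$ and $P,Q$ in $x,y$, put
$$
\langle A\ot B,\,P\ot Q\rangle=|APBQ|,
$$
and extend bilinearly. Define $K'(A\ot B)\in T(F')\ot T(F')$ by summing over the windows $cMc'$ which lie in $A$ or in $B$: delete the window, multiply by $c\cdot c'$, and apply $D_{|M|}\ot1+1\ot D_{|M|}$. We will use the following five values.
\begin{align}
K'(aab\ot bb)&=2\,(1\ot b),\label{eq:k1}\\
K'(abab\ot baa)&=-(aab+aba)\ot1-1\ot baa,\label{eq:k2}\\
K'(bba\ot abaa)&=1\ot(baa+2aba)-2\,ba\ot a,\label{eq:k3}\\
K'(abb\ot abaa)&=-1\ot(baa+2aba)-2\,ab\ot a,\label{eq:k4}\\
K'(abbba\ot aa)&=2\,(ab-ba)\ot a.\label{eq:k5}
\end{align}
To check them, note that the windows $aab$, $baa$, $bba$, $abb$, $abab$ act on what remains by $\partial_b$, $-\partial_b$, $\partial_a$, $-\partial_a$, $D_{|ab|}$, respectively, and that $D_{|ab|}(baa)=-baa$. In \eqref{eq:k5} the windows $abbb$ and $bbba$ cancel each other. All other windows have equal end letters and contribute zero.

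\begin{lemma}\label{lem:walls}
Let $A,B$ be words in $a,b$ with $\ell(A)\geq3$ and $\ell(B)\geq2$. Let $k,l\geq1$ with $k+l\geq4$, and put $U=y^{l-1}x^{k-1}$. Then, both for $X=y^l\ot x^k$ and for $X=\om\ot U$, we have
$$
\langle K'(A\ot B),X\rangle\equiv
\begin{cases}
\{|B|,|AU|\}&\text{if }\ell(B)=2,\\
0&\text{if }\ell(B)\geq3.
\end{cases}
$$
\end{lemma}

\begin{proof}
Write $X=P\ot Q$ and expand the relation $K(|APBQ|)\equiv0$. A window can contribute only if its end letters are both in $F$ or both in $F'$. There are four cases.

\smallskip
\textbf{Case (i)} (the window lies in $A$ or in $B$). These windows contribute $\langle K'(A\ot B),X\rangle$.

\smallskip
\textbf{Case (ii)} (the window lies in $P$ or in $Q$). For the first $X$ these windows contribute zero. For the second $X$ they lie in $U$. Every $D_u$ with $u$ a cyclic word in $x,y$ kills $A\om B$, so they contribute $|A\om B\,K(U)|$. This is $\equiv0$ by Lemma \ref{lem:K}(b), because $|A\om B\,D_u(U')|=\{u,|A\om BU'|\}$.

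\smallskip
\textbf{Case (iii)} (the ends are in $F$, and the window contains $A$ or $B$). Then $\ell(B)=2$, and the window consists of $B$ and its two neighbours. It contributes $-\{|B|,|AU|\}$. For the first $X$ this is because $y\cdot x=-1$, and for the second it follows from \eqref{eq:junction}.

\smallskip
\textbf{Case (iv)} (the ends are in $F'$, and the window contains $P$ or $Q$). Take the first $X$, and suppose that the window contains $y^l$; the case of $x^k$ is symmetric. Then $l\leq2$, so $k\geq2$. If the window has length four, it contributes an element of $\{C_2(H),|A'x^k|\}$. If it has length three, then $l=1$ and $k\geq3$, and it contributes a multiple of $|A'x^{k-1}|$. In both cases $A'$ is a word in $a,b$ of length at least $2$, so the contribution is $\equiv0$ by Lemma \ref{lem:easy}(a).

For the second $X$, both $P$ and $Q$ have length at least $2$. So the middle part of the window is either $\om$, or $U$ with $\ell(U)=2$. The contribution vanishes because $|\om|=0$ and $D_{|U|}(\om)=0$, respectively.

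\smallskip
Adding up the four cases proves the lemma.
\end{proof}

\begin{proposition}\label{prop:theta}
We have $|aab\,U|\equiv0$ for all $U\in T_m(F)$ with $m\geq2$.
\end{proposition}

\begin{proof}
Let $\theta(U)$ be the class of $|aab\,U|$ modulo $\fb_{m+3}(H)$. The map $\theta$ is $\mathrm{SL}(F)$--equivariant, and it kills $I(F)\cap T_m(F)$ by Lemma \ref{lem:easy}(c). The same lemma with the two planes interchanged, together with \eqref{eq:I}, gives
\begin{equation}\label{eq:sign}
|aba\,U|\equiv0,\qquad |baa\,U|\equiv-|aab\,U|.
\end{equation}

\smallskip
\textbf{Case $m\geq4$.} Put
$$
G=(bba-abb)\ot abaa-abbba\ot aa+2\,abab\ot baa.
$$
By \eqref{eq:k2}--\eqref{eq:k5} we have
$$
K'(G)=-2\,aab\ot1-2\,aba\ot1+4\,(1\ot aba).
$$
Let $k,l\geq1$ with $k+l=m$. Apply Lemma \ref{lem:walls} to each term of $G$ and to both choices of $X$, and subtract. The right hand sides cancel. In view of \eqref{eq:sign}, what remains is
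$$
\theta\bigl(y^lx^k-\om\,y^{l-1}x^{k-1}\bigr)=0.
$$
Since $s(y^lx^k)=-y^{l-1}x^{k-1}$, this says that $\theta(N(y^lx^k))=0$. The same holds when $k=0$ or $l=0$, because $N$ fixes $x^m$ and $y^m$, which lie in $I(F)$. By Lemma \ref{lem:s}(c), the kernel of $\theta\circ N$ on $T_m(F)$ satisfies the hypotheses of Corollary \ref{cor:lin}. Hence $\theta\circ N=0$. As $N$ is bijective, $\theta=0$.

\smallskip
\textbf{Case $m=3$.} Expand $K(|abab\,y\,baa\,xx|)\equiv0$. Apart from the windows which lie in $abab$ or in $baa$, only $abyb$ and $byba$ contribute. Both contribute elements of $\{C_2(H),|abaa\,xx|\}$, which are $\equiv0$ by Lemma \ref{lem:easy}(a). So \eqref{eq:k2} gives
$$
|(aab+aba)\,yxx|+|baa\,xxy|\equiv0.
$$
By \eqref{eq:I} and \eqref{eq:sign}, this reads $2\theta(yxx)=0$. By Example \ref{ex:plane}, $\theta=0$.

\smallskip
\textbf{Case $m=2$.} Expand $K(|xxy\,b\,yyx\,aa|)\equiv0$. The windows which contribute are $xxy$, $yyx$ and $xyby$. The last one gives $\{|yb|,|xyx\,aa|\}$, which is $\equiv0$ by Lemma \ref{lem:easy}(a) applied to the plane $F'$. The first two give
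$$
2\,|aab\,yx|+2\,|baa\,xy|\equiv0.
$$
By \eqref{eq:I} and \eqref{eq:sign}, this reads $4\theta(yx)=0$. Again $\theta=0$ by Example \ref{ex:plane}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{th:main}]
In weight $1$ there is nothing to prove. Let $\cB$ be the symplectic basis of $H$.

\smallskip
\textbf{Case of weight at least $3$.} Let $n\geq5$. We verify the hypotheses of Proposition \ref{prop:red} for $\fc=\fb_n(H)$ and $\cB_0=\cB$. The words of type (i) are covered by Lemma \ref{lem:easy}(b).

For type (ii) it suffices, by symmetry, to show that $|y^l\,b\,x^k|\equiv0$ whenever $k+l=n-1$. If $k=0$ or $l=0$, this follows from Lemma \ref{lem:easy}(a). Otherwise we apply Lemma \ref{lem:walls} to $aab\ot bb$ and $X=y^l\ot x^k$. By \eqref{eq:k1} we get
$$
2\,|y^l\,b\,x^k|\equiv\bigl\{|bb|,\ |aab\,y^{l-1}x^{k-1}|\bigr\},
$$
and the right hand side is $\equiv0$ by Proposition \ref{prop:theta}.

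For type (iii), we apply Proposition \ref{prop:red} with the pair $a,b$ in the role of $x,y$, and with $\cB_0=\{x,y\}$. Its third hypothesis is then not required, and the first two hold by what we have just proved and by symmetry. Hence $C_n(F)\subset\fb_n(H)$, and this includes the words of type (iii).

We conclude that $\fb_n(H)=C_n(H)$.

\smallskip
\textbf{Case of weight $2$.} This is Morita's theorem. We give an argument which covers the small genera as well. Put $v=|yxxa|$, and let $\fc$ be the sum of $\fb_4(H)$ and the $\fsp(H)$--submodule generated by $v$. By Lemma \ref{lem:easy}(b) and the identity
\begin{equation}\label{eq:xyxy}
\{|xxy|,|xyy|\}=2\,|xyxy|+|xxyy|,
\end{equation}
the words of types (i) and (iii) lie in $\fb_4(H)$. Up to symmetry, the words of type (ii) are $|x^3a|$, $|y^3a|$, $v$ and $|yyxa|$. The first two lie in $\fb_4(H)$ by Lemma \ref{lem:easy}(a), and $|yyxa|=fv+\{|yyx|,|yxa|\}$. Hence $\fc=C_4(H)$, that is, $v$ generates $H_1(\fa_g^+)_2$.

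The simple root vectors of $\fsp(H)$ are $|x_iy_{i+1}|$ for $i<g$, and $|x_gx_g|$. The first of them sends $v$ to $|bxxa|-|yxxx|\equiv0$, and the others kill every letter of $v$. So the class of $v$ is either zero or a highest weight vector with the same weight as $x_1\wedge x_2$. Finally, Morita's contraction
$$
|w_1w_2w_3w_4|\longmapsto(w_1\cdot w_3)\,w_2\wedge w_4+(w_2\cdot w_4)\,w_3\wedge w_1
$$
vanishes on $\fb_4(H)$ for every $g$ \cite[Proposition 15]{Mor}, and it sends $v$ to $-x_1\wedge x_2\neq0$. Thus $H_1(\fa_g^+)_2\cong\Lambda^2H/\Q\om_0$, and the proof is complete.
\end{proof}

\section{Cycles on the moduli spaces}

The abelianization of $\fa_g$ is the space of $\fsp(H)$--coinvariants of $H_1(\fa_g^+)$, because $\fa_g=\fa_g^+\rtimes\fsp(H)$ and $\fsp(H)$ is perfect. None of the summands in Theorem \ref{th:main} contains a non-zero invariant, so we obtain the following.

\begin{corollary}\label{cor:perfect}
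For every $g\geq2$, the Lie algebra $\fa_g$ is perfect.
\end{corollary}

The vanishing of $H_1(\fa_g)$ in the limit $g\to\infty$ was proved in \cite{MSS}. It was combined there with Kontsevich's theorem \cite{K93,K94} to show that $H^{4g-5}(\mathbf{M}_g;\Q)=0$ for all $g\geq2$, where $\mathbf{M}_g$ is the moduli space of curves of genus $g$. This is a theorem of Harer, which was also proved by Church, Farb and Putman \cite{CFP}. Corollary \ref{cor:perfect} gives another proof of the algebraic input to that deduction, one which does not use chord slides.

\section{Further results}

We finally turn to genus one, so that $H=F$ and $\om_0=\om$. The elements $|\om^m|$ are known to be central in the necklace Lie algebra (see \cite{CBEG,AV}). The corresponding derivations are inner: $D_{|\om^m|}=-m\operatorname{ad}(\om^{m-1})$.

\begin{theorem}\label{th:one}
The classes of the inner derivations $\operatorname{ad}(\om_0^j)\in\fa_1(2j)$, for $j\geq2$, form a basis of $H_1(\fa_1)$. In particular, $H_1(\fa_1^+)_k\neq0$ for every even $k\geq4$, and neither $\fa_1^+$ nor $\fa_1$ is finitely generated.
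\end{theorem}

\begin{proof}
We first show that $|\om^m|\notin\fb_{2m}(F)$ for $m\geq3$. Reading cyclic words backwards is an automorphism $\rho$ of the necklace bracket. Every cyclic word of length at most $5$ in two letters is fixed by $\rho$. Hence $\rho$ is the identity on $\fb_6(F)=\{C_3(F),C_5(F)\}+\{C_4(F),C_4(F)\}$. On the other hand, the element
$$
|\om^3|=3\,|xxyyxy|-3\,|xxyxyy|
$$
is non-zero, and $\rho$ changes its sign. So $|\om^3|\notin\fb_6(F)$.

When we apply $s$ to $|\om^m|$, each of the $m$ factors contributes $2|\om^{m-1}|$. By \eqref{eq:junction}, each of the $m$ junctions contributes $-|\om^{m-1}|$. Thus
$$
s|\om^m|=m\,|\om^{m-1}|.
$$
Since $s(\fb_{2m}(F))\subset\fb_{2m-2}(F)$ by Lemma \ref{lem:s}(b), the claim follows by induction on $m$. The class of $|\om^m|$ is $\fsl(F)$--invariant. By complete reducibility, it remains non-zero in the space of coinvariants of $C_{2m}(F)/\fb_{2m}(F)$, which is $H_1(\fa_1)_{2m-2}$.

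It remains to bound $H_1(\fa_1)$ from above. It vanishes in weight $0$. In weight $n-2>0$ it is the quotient of $C_n(F)$ by $\fb_n(F)+\{C_2(F),C_n(F)\}$. This subspace contains every word with different numbers of $x$'s and $y$'s, so the quotient vanishes for odd $n$. Let $n=2m\geq4$. By Lemma \ref{lem:easy}(b), the subspace contains all words of types (i) and (iii) except possibly $|y^{m-1}x^{m-1}yx|$. If we adjoin this word, we get an admissible subspace, which is all of $C_n(F)$ by Proposition \ref{prop:red}. So the quotient has dimension at most $1$. For $m=2$ it vanishes, by \eqref{eq:xyxy}.
\end{proof}

The same reduction bounds the whole abelianization of $\fa_1^+$.

\begin{proposition}
For every $k$, the $\fsl(F)$--module $H_1(\fa_1^+)_k$ is multiplicity free.
\end{proposition}

\begin{proof}
For $k=1$ the module is $S^3F$. Let $n=k+2\geq4$. By Lemma \ref{lem:easy}(b) and Proposition \ref{prop:red}, the module is generated by the words of type (iii). Their sum $v$ is already a generator, because these words are its components in distinct eigenspaces of $h$. Lemma \ref{lem:two} with $S=yx$ shows that the nilpotent element $h+f-e$ kills the class of $v$. This element has a one dimensional kernel on each irreducible representation. Hence $v$ generates at most one irreducible summand in each isotypic component.
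\end{proof}

\begin{remark}
We have not determined which non-trivial representations occur in $H_1(\fa_1^+)_k$. Nor have we treated Morita's parallel problem \cite[Section 6]{Mor} on the Lie algebra of all derivations of positive degree of a free associative algebra, with no symplectic condition.
\end{remark}

\end{document}
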